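\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dd}{diag}
\DeclareMathOperator{\Herm}{Herm}

\title{The divisibility problem for Gaussian quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

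\begin{document}
\maketitle

\begin{abstract}
A quantum channel is infinitesimal divisible if it can be approximated by products of channels arbitrarily close to the identity. Heinosaari, Holevo and Wolf asked which bosonic Gaussian channels $(X,Y)$ have this property, and how they are related to time-dependent master equations. We answer both questions for any number of modes. First, we prove that a Gaussian channel is infinitesimal divisible if and only if $\det X\geq 0$. The solutions of time-dependent Gaussian master equations form a smaller set, which we describe exactly: besides the sign of the determinant there is one further obstruction, which appears from two modes on. We also find the least number of factors with a single noise operator that such a channel requires. Then we turn to time-independent equations and prove a Gaussian version of the theorems of Kingman and Denisov: the Gaussian channels with Gaussian roots of all orders are, in suitable coordinates, the tensor products of a state preparation and an element of a one-parameter Gaussian semigroup.
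\end{abstract}

\section{Introduction}

Gaussian channels model the effect of loss, amplification and noise on a system of $n$ bosonic modes \cite{HW}. Up to a displacement, such a channel is given by a pair $g=(X,Y)$ of real $2n\times 2n$ matrices, with $Y$ symmetric, and it sends a covariance matrix $\Gamma$ to $X\Gamma X^T+Y$. If $\sigma$ is the standard symplectic matrix, complete positivity amounts to the condition
\begin{equation}\label{eq:H}
H(g):=Y+i\,(X\sigma X^T-\sigma)\geq 0 .
\end{equation}
We call $H(g)$ the \emph{noise matrix} of $g$. A basic question about a channel is whether it can result from a continuous evolution without memory. We say that $g$ is \emph{reachable} if it solves a Gaussian master equation whose generator may depend on time, and \emph{embeddable} if the generator can be taken constant. These notions have discrete counterparts: $g$ is \emph{infinitesimal divisible} if it is a limit of channels that factor into Gaussian channels arbitrarily close to the identity, and \emph{infinitely divisible} if it has Gaussian roots of all orders.

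For Markov matrices these questions go back to Elfving \cite{Elfving}. Kingman \cite{Kingman} showed that the embeddable matrices are the non-singular infinitely divisible ones. Johansen \cite{Johansen,Johansen2} treated the time-dependent case and raised the problem of factoring a reachable matrix into finitely many elementary ones. For quantum channels in finite dimension, infinite divisibility was characterized by Denisov \cite{Denisov}. Infinitesimal divisibility was introduced by Wolf and Cirac \cite{WC}, who characterized it for a qubit; necessary conditions in higher dimension are given in \cite{CG}.

The Gaussian case was taken up by Heinosaari, Holevo and Wolf \cite{HHW}. They proved that an infinitesimal divisible channel has $\det X\geq 0$ and that, if $\det X>0$, then $(X,Y)$ is infinitesimal divisible for \emph{some} $Y$. The first two open problems of \cite[\S 10]{HHW} ask for a characterization of the infinitesimal divisible Gaussian channels, and for their relation to the solutions of dynamical equations. There are criteria for deciding whether a given \emph{family} of Gaussian channels is memoryless \cite{TRI}, but here only the final channel is given and the family has to be found. As far as we know, both problems have remained open.

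In this paper we solve them for every $n$. We call a channel \emph{elementary} if its noise matrix has rank one and $\det X>0$. Up to a reversible channel, it is generated by a constant master equation with a single Lindblad operator (Lemma \ref{lem:elem}).

\begin{thm}\label{thm:main}
Let $g=(X,Y)$ be a Gaussian channel on $n$ modes. Set $H=H(g)$, $r=\rank H$ and $\Delta=X\sigma X^T\sigma^{-1}$.
\begin{enumerate}[i)]
\item $g$ is infinitesimal divisible if and only if $\det X\geq 0$.
\item $g$ is reachable if and only if $\det X>0$ and, moreover, $H^T\sigma H\neq 0$ or $\Delta$ has no negative eigenvalue.
\item If $g$ is reachable and $r\geq 1$, then $g$ is a product of elementary channels. The least number of factors is $r+1$ if $2H+iH\sigma H\leq 0$, and $r$ otherwise. It never exceeds $2n$.
\end{enumerate}
\end{thm}

We also show that the reachable channels are precisely those which factor into arbitrarily small pieces with no limit being taken (Theorem \ref{thm:equiv}). The second condition in ii) cannot be dropped. For instance, the phase conjugating mirror with minimal noise on two modes has $\det X=1$ and is not reachable, although it becomes reachable when it is placed next to an arbitrarily weak noise acting on a third mode (Example \ref{ex:mirror} and Corollary \ref{cor:tensor}).

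The main technique is to translate factorizations of $g$ into increasing chains of Hermitian matrices from $0$ to $H$ on which a certain Pfaffian stays positive. The use of the matrix $H$ to split off a factor comes from \cite[\S 7]{HHW}, where one moves along the segment $[0,H]$. This segment is blocked as soon as $\Delta$ has a negative eigenvalue. We show that on pieces of rank two the Pfaffian is a determinant plus a non-negative term, and that this term is enough to get around the obstacle unless it vanishes identically.

In addition to these results, we settle the corresponding question for roots.

\begin{thm}\label{thm:roots}
A Gaussian channel $g$ is infinitely divisible if and only if, after conjugation by a reversible Gaussian channel, $g=g_1\oplus(0,Y_0)$, where $g_1$ is an embeddable channel on $k$ modes, $0\leq k\leq n$, and $(0,Y_0)$ prepares a Gaussian state on the other $n-k$ modes. In particular, if $\det X\neq0$, then $g$ is infinitely divisible if and only if it is embeddable.
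\end{thm}

In the settings of Kingman and Denisov the set of all channels is compact, whereas the roots of a Gaussian channel may be unbounded. To deal with this we adapt an idea of Dani and McCrudden \cite{DM88,DM92}, who proved and exploited the compactness of the factors of a measure on an algebraic group modulo the centralizer of its support.

The paper is organized as follows. Section \ref{sec:prelim} fixes the definitions and collects the known results that we use. Section \ref{sec:pf} contains the study of the Pfaffian, which is applied in Section \ref{sec:reach} to prove Theorem \ref{thm:main}. In Section \ref{sec:roots} we prove Theorem \ref{thm:roots} and give a finite test of infinite divisibility for generic channels. The criteria are summarized in Section \ref{sec:disc}.

\section{Preliminaries}\label{sec:prelim}

In this section we recall the semigroup of Gaussian channels, following \cite{HHW}. As in that paper, displacements are left out and all factors and roots are required to be Gaussian.

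We write $\sigma=\sigma_1\oplus\dots\oplus\sigma_1$ with $\sigma_1=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that $\sigma^{-1}=\sigma^T=-\sigma$. The symbols $\Real K$, $\Imag K$ and $\overline K$ are understood entrywise. Thus, if $K$ is Hermitian, $\Imag K$ is real and antisymmetric and $K^T=\overline K$. Inequalities between Hermitian matrices refer to the semidefinite order. The Pfaffian satisfies $\Pf\sigma=1$, $(\Pf\omega)^2=\det\omega$ and $\Pf(X\omega X^T)=\det X\,\Pf\omega$.

Pairs $(X,Y)$ of real matrices with $Y$ symmetric are multiplied by the rule
\[
(X_1,Y_1)(X_2,Y_2)=(X_1X_2,\;Y_1+X_1Y_2X_1^T),
\]
and we write $h=(X_h,Y_h)$ when needed. The pairs with $X$ invertible form a group $G$. It is a real algebraic group, by means of the representation $(X,Y)\mapsto\left(\begin{smallmatrix}X&YX^{-T}\\0&X^{-T}\end{smallmatrix}\right)$. The matrix $H(g)$ of \eqref{eq:H} is defined for every pair, and
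\begin{equation}\label{eq:cocycle}
H(g_1g_2)=H(g_1)+X_1H(g_2)X_1^T .
\end{equation}
Hence the set $\GG=\{g: H(g)\geq0\}$ of \emph{Gaussian channels} is a closed semigroup. Since $H(g)+\overline{H(g)}=2Y$, every channel satisfies $0\leq H(g)\leq 2Y$. The channels with $H(g)=0$ are the pairs $(S,0)$ with $S$ symplectic, and are called \emph{reversible}. Tensor products of channels correspond to direct sums of pairs. If we put
\[
\varphi(K):=\Pf(\sigma+\Imag K)
\]
for a Hermitian matrix $K$, then
\begin{equation}\label{eq:phi}
\varphi(H(g))=\det X .
\end{equation}

\begin{defi}
A \emph{generator} is a pair $(A,B)$ of real matrices, with $B$ symmetric, such that $D(A,B):=B+i(A\sigma+\sigma A^T)\geq0$. Given an integrable family of generators $(A(t),B(t))$, $0\leq t\leq 1$, the associated \emph{master equation} is
\begin{equation}\label{eq:master}
\dot X=AX,\qquad \dot Y=AY+YA^T+B,\qquad (X(0),Y(0))=(I,0).
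\end{equation}
A channel is \emph{reachable} if it equals $(X(1),Y(1))$ for some such family, and \emph{embeddable} if the family can be chosen constant.
\end{defi}

Generators correspond to Lindblad equations with a quadratic Hamiltonian and with $\rank D(A,B)$ Lindblad operators which are linear in the canonical variables, see \cite{Van} and \cite[\S5]{HHW}. The one-parameter subgroups of $G$ are
\[
\exp t(A,B)=\Big(e^{tA},\ \int_0^te^{sA}Be^{sA^T}ds\Big),
\]
and they satisfy
\begin{equation}\label{eq:Hexp}
H(\exp t(A,B))=\int_0^te^{sA}D(A,B)\,e^{sA^T}ds .
\end{equation}
Therefore $\exp t(A,B)\in\GG$ for all $t\geq0$ if and only if $(A,B)$ is a generator. By the polar decomposition, every reversible channel is a product of two embeddable ones \cite[\S4]{HHW}.

\begin{defi}
A channel $g$ is \emph{strictly infinitesimal divisible} if, for every $\varepsilon>0$, it is a finite product of channels at distance less than $\varepsilon$ from $(I,0)$. It is \emph{infinitesimal divisible} if it is a limit of such channels \cite[\S6]{HHW}. It is \emph{infinitely divisible} if for every $m\geq1$ there is $h\in\GG$ with $h^m=g$.
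\end{defi}

The following standard facts are only needed in Section \ref{sec:roots}. An element of a Lie group is called \emph{elliptic} if it generates a relatively compact subgroup.

\begin{thm}\label{thm:lie}\
\begin{enumerate}[i)]
\item \textup{(See \cite[Ch.~4]{Morris}.)} A real algebraic group $Z$ has finitely many connected components, and its image under a homomorphism of real algebraic groups is closed. The elliptic, hyperbolic and unipotent Jordan components of any $h\in Z$ belong to $Z$, and the logarithms of the last two belong to its Lie algebra.
\item \textup{(See \cite[Ch.~XV]{Hochschild}.)} A Lie group with finitely many connected components has a compact subgroup which contains a conjugate of every compact subgroup.
\item \textup{(\cite[\S5.3]{MZ}.)} Let $C$ be a compact subgroup of a Lie group and let $U$ be a neighbourhood of the identity. Then $C$ has a neighbourhood $O$ such that every compact subgroup contained in $O$ is conjugate to a subgroup of $C$ by an element of $U$.
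\end{enumerate}
\end{thm}

\section{Positivity of the Pfaffian along a flag}\label{sec:pf}

Here we study the function $\varphi$ on matrices lying between $0$ and a given noise matrix. In order to argue by induction we allow $\sigma$ to vary. Throughout this section, $\omega$ is a real, antisymmetric and non-singular $2n\times2n$ matrix and $L$ is a complex $2n\times m$ matrix, not necessarily injective. We define
\[
a=\frac1{2i}L^*\omega^{-1}L,\qquad b=\frac1{2i}L^T\omega^{-1}L,\qquad q=I+a,
\]
and, for a Hermitian $m\times m$ matrix $C$,
\[
f(C)=\frac{\Pf\big(\omega+\Imag(LCL^*)\big)}{\Pf\omega}.
\]
Note that $a$ and $q$ are Hermitian, while $b$ is antisymmetric. We regard $q$ as a Hermitian form and $b$ as an alternating bilinear form on $\CC^m$.

\begin{lema}\label{lem:formula}
For every Hermitian matrix $C$,
\begin{equation}\label{eq:square}
f(C)^2=\det\begin{pmatrix}I+\overline a\,\overline C& bC\\ \overline b\,\overline C& I+aC\end{pmatrix}.
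\end{equation}
Moreover:
\begin{enumerate}[i)]
\item if $b=0$ (in particular, if $m=1$), then $f(C)=\det(I+aC)$;
\item if $m=2$, then $f(C)=\det(I+aC)+|b_{12}|^2\det C$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $E=(L\ \ \overline L)$. Then $\Imag(LCL^*)=EJE^T$, and
\[
J=\frac1{2i}\begin{pmatrix}0&C\\-\overline C&0\end{pmatrix},\qquad
E^T\omega^{-1}E=2i\begin{pmatrix}b&-\overline a\\ a&-\overline b\end{pmatrix}.
\]
Hence $f(C)^2=\det(I+\omega^{-1}EJE^T)=\det(I+E^T\omega^{-1}EJ)$, which is \eqref{eq:square}.

In i) and ii), both sides are real polynomials in $C$ with value $1$ at $C=0$, so it suffices to compare their squares. For i) this is immediate from \eqref{eq:square}. For ii) we may assume that $C$ and $T=C^{-1}+a$ are invertible. Then $b=b_{12}\sigma_1$ and $\sigma_1T^{-1}\sigma_1=-\overline T/\det T$, so that
\begin{align*}
f(C)^2&=(\det C)^2\det\begin{pmatrix}\overline T&b\\ \overline b&T\end{pmatrix}
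=(\det C)^2\,\det T\,\det\big(\overline T-bT^{-1}\overline b\big)\\
&=(\det C)^2\big(\det T+|b_{12}|^2\big)^2 .\qedhere
\end{align*}
\end{proof}

Let $P_V$ denote the orthogonal projection onto a subspace $V\subset\CC^m$. Applying the lemma to $LU$, where the columns of $U$ are an orthonormal basis of $V$, we obtain
\begin{align}
f(P_V)&=\det(q|_V) &&\text{if } b|_V=0, \label{eq:iso}\\
f(P_V)&=\det(q|_V)+|u_1^Tb\,u_2|^2 &&\text{if $V$ has orthonormal basis } u_1,u_2 . \label{eq:plane}
\end{align}
In particular, $f(uu^*)=u^*qu$ for a unit vector $u$.

We say that a subspace $R\subset\CC^{2n}$ is \emph{$\omega$-isotropic} if $u^T\omega^{-1}v=0$ for all $u,v\in R$. Thus $b=0$ if and only if $\ran L$ is $\omega$-isotropic. The next result shows that this property can be tested at either end of an interval.

\begin{lema}\label{lem:invariance}
Let $K$ be a Hermitian matrix with $\ran K\subset R$ such that $\omega'=\omega+\Imag K$ is non-singular. Then $R$ is $\omega$-isotropic if and only if it is $\omega'$-isotropic.
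\end{lema}

\begin{proof}
Let $R^\circ=\{\xi:\xi^Tv=0\text{ for all }v\in R\}$. Then $R$ is $\omega$-isotropic if and only if $R\subset\omega R^\circ$. For $\xi\in R^\circ$ we have $\overline K\xi=K^T\xi=0$, and so $(\Imag K)\xi=K\xi/2i\in R$. If $R\subset\omega R^\circ$, it follows that $\omega'R^\circ\subset\omega R^\circ$. These two spaces have the same dimension, hence $R\subset\omega'R^\circ$. The converse follows on replacing $K$ by $-K$.
\end{proof}

We call $u\in\CC^m$ \emph{positive} if $u^*qu>0$. A positive vector is a possible first step of a flag. The following lemma says that this step can be chosen so that a second one exists.

\begin{lema}\label{lem:plane}
Assume that $m\geq3$, $b\neq0$, $f(I)\neq0$ and that there is a positive vector. Then there is a plane $V\subset\CC^m$ which contains a positive vector and satisfies $f(P_V)>0$.
\end{lema}

\begin{proof}
At least one of the following three cases occurs.

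\emph{Case 1: $q$ has two positive eigenvalues, counted with multiplicity.} Take a plane on which $q$ is positive definite and use \eqref{eq:plane}.

\emph{Case 2: $q$ is singular.} Let $z\neq0$ satisfy $qz=0$. Then $bz\neq0$, since otherwise $(0,z)$ would lie in the kernel of the matrix in \eqref{eq:square} for $C=I$. The positive vectors form a non-empty open set, so one of them, say $u$, satisfies $u^Tbz\neq0$. On the plane $V$ spanned by $u$ and $z$ we have $\det(q|_V)=0$ and $b|_V\neq0$. Hence $f(P_V)>0$ by \eqref{eq:plane}.

\emph{Case 3: $q$ has one positive and $m-1\geq2$ negative eigenvalues.} Let $\Omega$ be the set of planes $V$ with $b|_V\neq0$. It is the complement of a proper complex algebraic subset of the Grassmannian, so it is dense and path connected. The largest eigenvalue $\mu(V)$ of $q|_V$ is continuous in $V$ and takes both signs. Hence there is a path $V_t$ in $\Omega$ with $\mu(V_0)>0>\mu(V_1)$. Let $t_0$ be the first zero of $\mu(V_t)$. Then $\det(q|_{V_{t_0}})=0$, and \eqref{eq:plane} gives $f(P_{V_{t_0}})>0$. For $t$ slightly smaller than $t_0$, the plane $V_t$ has both required properties.
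\end{proof}

\begin{prop}\label{prop:flag}
Assume that $f(I)>0$, that there is a positive vector, and that $b\neq0$ or $m\leq2$. Then there is a complete flag $V_1\subset\dots\subset V_m=\CC^m$ such that $f(P_{V_j})>0$ for all $j$.
\end{prop}

\begin{proof}
If $m\leq2$, let $V_1$ be spanned by a positive vector. For $m\geq3$ we use induction on $m$. The matrix $\omega_1=\omega+\Imag(LL^*)$ is non-singular because $f(I)\neq0$. By Lemma \ref{lem:invariance}, the alternating form $b_1=L^T\omega_1^{-1}L$ is not zero.

Consider the lines $\ell$ with $f(P_\ell)>0$ that are contained in a plane $V$ with $f(P_V)>0$. They form an open set, which is not empty by Lemma \ref{lem:plane}. On the other hand, since $m-1\geq2$, the hyperplanes on which $b_1$ does not vanish are dense among all hyperplanes. We can therefore choose $\ell\subset V$ as above with $b_1|_{\ell^\perp}\neq0$.

Put $\omega'=\omega+\Imag(LP_\ell L^*)$, which is non-singular, and $L'=LU$, where $U$ is an isometry from $\CC^{m-1}$ onto $\ell^\perp$. The function attached to $(\omega',L')$ is
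\begin{equation}\label{eq:step}
f'(C)=f(P_\ell+UCU^*)/f(P_\ell).
\end{equation}
We check the three hypotheses for $(\omega',L')$. First, $f'(I)=f(I)/f(P_\ell)>0$. Second, if $Uu$ is a unit vector in $V\cap\ell^\perp$, then $f'(uu^*)=f(P_V)/f(P_\ell)>0$, so $u$ is positive. Third, $\ran L'$ is not $\omega_1$-isotropic and $\omega_1=\omega'+\Imag(L'L'^*)$, so $\ran L'$ is not $\omega'$-isotropic by Lemma \ref{lem:invariance}.

By induction there is a suitable flag $(V'_j)$ for $(\omega',L')$. By \eqref{eq:step}, the flag given by $V_1=\ell$ and $V_{j+1}=\ell\oplus UV_j'$ has the required property.
\end{proof}

\section{Reachability and infinitesimal divisibility}\label{sec:reach}

In this section we apply the previous results with $\omega=\sigma$, so that $f(C)=\varphi(LCL^*)$. We start by turning chains of noise matrices into factorizations.

\begin{lema}\label{lem:elem}
Let $K=vv^*$ satisfy $\varphi(K)>0$. Then there is a generator $(A,B)$ with $\rank D(A,B)\leq1$ and $H(\exp(A,B))=K$. Consequently, every elementary channel is the product of such an exponential and a reversible channel, and it is reachable.
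\end{lema}

\begin{proof}
Write $v=x+iy$ with $x,y$ real, and let $\kappa=x^T\sigma^{-1}y$. Then $\Imag K=yx^T-xy^T$, and $\varphi(K)=1+\kappa$ by Lemma \ref{lem:formula} i). Define $A_0=\frac12(\Imag K)\sigma^{-1}$ and $B_0=\Real K$. Direct computation gives $D(A_0,B_0)=K$ and $A_0v=\frac\kappa2v$. By \eqref{eq:Hexp},
\[
H(\exp t(A_0,B_0))=\Big(\int_0^te^{\kappa s}ds\Big)K .
\]
As $\kappa>-1$, the integral equals $1$ for some $t>0$, and we take $(A,B)=t(A_0,B_0)$.

If $g$ is elementary, this applies to $K=H(g)$ by \eqref{eq:phi}. By \eqref{eq:cocycle}, the pair $\exp(A,B)^{-1}g$ has noise matrix $0$, so it is a reversible channel. Finally, products of embeddable channels are reachable by piecewise constant generators.
\end{proof}

\begin{lema}\label{lem:chain}
Let $N\geq1$. A channel $g$ is a product of $N$ elementary channels if and only if there is a chain $0=K_0\leq K_1\leq\dots\leq K_N=H(g)$ with $\rank(K_j-K_{j-1})=1$ and $\varphi(K_j)>0$ for $j=1,\dots,N$.
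\end{lema}

\begin{proof}
If $g=g_1\cdots g_N$, take $K_j=H(g_1\cdots g_j)$ and use \eqref{eq:cocycle} and \eqref{eq:phi}.

Conversely, suppose that we have found elementary channels $g_1,\dots,g_{j-1}$ whose product $p$ satisfies $H(p)=K_{j-1}$. Then $\det X_p>0$. The matrix $K=X_p^{-1}(K_j-K_{j-1})X_p^{-T}$ is positive semidefinite of rank one, and
\[
\sigma+\Imag K_j=X_p(\sigma+\Imag K)X_p^T .
\]
Hence $\varphi(K)=\varphi(K_j)/\det X_p>0$. Lemma \ref{lem:elem} provides an elementary channel $g_j$ with $H(g_j)=K$, and then $H(pg_j)=K_j$. After $N$ steps, $(g_1\cdots g_N)^{-1}g$ is reversible and can be absorbed into $g_N$.
\end{proof}

We call a channel \emph{isotropic} if its noise matrix satisfies $H^T\sigma H=0$, that is, if $\ran H$ is $\sigma$-isotropic. If $H=LL^*$, this means that $b=0$.

\begin{lema}\label{lem:delta}
Let $g$ be an isotropic channel with $H=LL^*\neq0$. Then $q$ is positive definite if and only if $\Delta=X\sigma X^T\sigma^{-1}$ has no eigenvalue in $(-\infty,0]$. In this case $\det X>0$.
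\end{lema}

\begin{proof}
We have $\sigma+t\Imag H=((1-t)I+t\Delta)\sigma$. By Lemma \ref{lem:formula} i),
\[
\det((1-t)I+t\Delta)=\varphi(tH)^2=\det((1-t)I+tq)^2 .
\]
Each of the two conditions says that this function has no zero in $(0,1]$. The last claim follows from $\det X=\varphi(H)=\det q$.
\end{proof}

\begin{thm}\label{thm:equiv}
For a Gaussian channel $g=(X,Y)$, the following are equivalent:
\begin{enumerate}[i)]
\item $g$ is reversible or is a finite product of elementary channels;
\item $g$ is reachable;
\item $g$ is strictly infinitesimal divisible;
\item $\det X>0$ and, if $g$ is isotropic, $\Delta$ has no negative eigenvalue.
\end{enumerate}
\end{thm}

\begin{proof}
i) $\Rightarrow$ ii) This follows from Lemma \ref{lem:elem}.

ii) $\Rightarrow$ iii) Let $g(t)$ solve \eqref{eq:master}, and put $g(t,s)=g(t)g(s)^{-1}$ with first component $X(t,s)$. For $s\leq t$,
\[
H(g(t,s))=\int_s^tX(t,\tau)\,D(A(\tau),B(\tau))\,X(t,\tau)^Td\tau\geq0 ,
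\]
so $g(t,s)$ is a channel. It tends uniformly to $(I,0)$ as $t-s\to0$, and it suffices to take a fine subdivision of $[0,1]$.

For the remaining implications we may assume that $H=H(g)\neq0$, since reversible channels satisfy i) and iv). We write $H=LL^*$, where $L$ is injective and has $r=\rank H$ columns.

iii) $\Rightarrow$ iv) Write $g=g_1\cdots g_N$ with channels $g_j$ so close to $(I,0)$ that $\|H(g_j)\|<1$ in operator norm. Then $\sigma+t\Imag H(g_j)$ is non-singular for $t\in[0,1]$; in particular $g_j\in G$. Let $K(s)$ be the polygonal path from $0$ to $H$ with vertices $H(g_1\cdots g_j)$. On its $j$-th edge, with $p=g_1\cdots g_{j-1}$, the matrix $\sigma+\Imag K(s)$ has the form
\[
X_p\big(\sigma+t\Imag H(g_j)\big)X_p^T,\qquad t\in[0,1].
\]
Thus $\varphi$ does not vanish on the path. As $\varphi(0)=1$, we get $\det X=\varphi(H)>0$.

Now suppose that $g$ is isotropic. By \eqref{eq:cocycle} we have $0\leq K(s)\leq H$, so $K(s)=LC(s)L^*$ for a continuous path $C(s)\geq0$ from $0$ to $I$. By Lemma \ref{lem:formula} i), the Hermitian matrix $I+C(s)^{1/2}aC(s)^{1/2}$ has determinant $\varphi(K(s))\neq0$. It starts at $I$ and ends at $q$, so $q$ is positive definite. Lemma \ref{lem:delta} shows that $\Delta$ has no negative eigenvalue.

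iv) $\Rightarrow$ i) We have $f(I)=\det X>0$. A complete flag with $f(P_{V_j})>0$ for all $j$ gives, after deleting repetitions, a chain $K_j=LP_{V_j}L^*$ as in Lemma \ref{lem:chain}. We distinguish three cases.
\begin{enumerate}[a)]
\item If $b=0$, then $q$ is positive definite by Lemma \ref{lem:delta}. Any flag works by \eqref{eq:iso}, and we obtain $r$ factors.
\item If $b\neq0$ and there is a positive vector, Proposition \ref{prop:flag} gives $r$ factors.
\item If $b\neq0$ and $q\leq0$, we append a zero column to $L$. This does not change $LL^*$, and it replaces $b$ by $b\oplus0$ and $q$ by $q\oplus1$. Now Proposition \ref{prop:flag} applies with $m=r+1$ and gives at most $r+1$ factors.\qedhere
\end{enumerate}
\end{proof}

We are now ready to prove the first theorem of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part ii) is contained in Theorem \ref{thm:equiv}.

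For i), the condition $\det X\geq0$ is necessary by Theorem \ref{thm:equiv} and continuity (or by \cite[\S6]{HHW}). Conversely, if $\det X\geq0$, there are matrices $X_k\to X$ with $\det X_k>0$. Put
\[
\varepsilon_k=\tfrac1k+\|X_k\sigma X_k^T-X\sigma X^T\|,\qquad g_k=(X_k,\,Y+\varepsilon_kI).
\]
Then $g_k\to g$ and $H(g_k)$ is positive definite. In particular $g_k$ is not isotropic, so it is strictly infinitesimal divisible by Theorem \ref{thm:equiv}.

For iii), let $H=LL^*$ with $L$ injective. We have $2LqL^*=2H+iH\sigma H$, so $q\leq0$ if and only if $2H+iH\sigma H\leq0$, whichever $L$ is chosen. The upper bounds were obtained in cases a), b) and c) above. A chain as in Lemma \ref{lem:chain} clearly has $N\geq r$. If $N=r$ and $K_j-K_{j-1}=v_jv_j^*$, we may take $L=(v_1\ \cdots\ v_r)$, and then $q_{11}=\varphi(K_1)>0$. Hence $r$ factors do not suffice when $q\leq0$. Finally, the Hermitian matrix $\sigma^{-1}/2i$ has signature $(n,n)$. If $q\leq0$, it is negative definite on $\ran L$, so that $r+1\leq n+1\leq2n$. In the other case $r\leq 2n$ trivially.
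\end{proof}

\begin{rk}
For one mode we have $\Delta=(\det X)I$, so a channel is reachable if and only if $\det X>0$. For any $n$, this simple criterion is also valid for all channels with $r>n$, since an isotropic subspace has dimension at most $n$.
\end{rk}

\begin{ex}\label{ex:mirror}
The phase conjugating mirror with minimal noise is given by $X=\dd(1,-1,\dots,1,-1)$ and $Y=2I$. It is observed in \cite[\S6]{HHW} that it is not infinitesimal divisible for odd $n$. Here
\[
H=2(I-i\sigma),\qquad H^T\sigma H=4\sigma(I+\sigma^2)=0,\qquad \Delta=-I .
\]
Hence, for even $n$, the mirror is infinitesimal divisible but not reachable.

For $n=2$ we have $H=LL^*$ with two columns, $q=-I$ and $f(I)=1$. Perturb $L$ slightly so that $b\neq0$, and choose a channel with $Y=\Real(LL^*)$ and $X\sigma X^T=\sigma+\Imag(LL^*)$. This channel is reachable, has $r=2$ and needs three elementary factors. Thus both values in Theorem \ref{thm:main} iii) occur.
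\end{ex}

It is pointed out in \cite[\S10]{HHW} that semigroup properties may change under tensor products. For the two properties of this section we can say exactly how.

\begin{cor}\label{cor:tensor}
Let $g=(X,Y)$ be a Gaussian channel.
\begin{enumerate}[i)]
\item $g\oplus g$ is infinitesimal divisible.
\item If $g$ is not isotropic and $\det X\neq0$, then $g\oplus g$ is reachable.
\item If $g$ is isotropic and not reachable, then $g\oplus g'$ is not reachable for any isotropic channel $g'$. In particular, no tensor power of $g$ is reachable.
\item If $\det X>0$, then $g\oplus(I_2,\varepsilon I_2)$ is reachable for every $\varepsilon>0$.
\end{enumerate}
\end{cor}

\begin{proof}
The matrices $X$, $H$ and $\Delta$ of a direct sum are the direct sums of those of the summands. In particular, a direct sum is isotropic if and only if both summands are. Parts i), ii) and iv) now follow from Theorem \ref{thm:main}. In iii), $\Delta$ has an eigenvalue in $(-\infty,0]$ by Lemma \ref{lem:delta} and Theorem \ref{thm:equiv}, and this eigenvalue persists in $g\oplus g'$.
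\end{proof}

\section{Infinitely divisible Gaussian channels}\label{sec:roots}

In this section we prove Theorem \ref{thm:roots}. Although the roots of a channel need not be bounded, they are bounded on the subspace generated by the noise. This fact does not involve $\sigma$.

\begin{lema}\label{lem:bounded}
Let $g=(X,Y)$ be a pair of real $d\times d$ matrices with $X$ invertible and $Y\geq0$, and let $W$ be the smallest $X$-invariant subspace containing $\ran Y$. There is a constant $c>0$ such that, whenever $g=h^m$ with $Y_h\geq0$,
\[
\ran Y_h\subset W,\qquad X_hW=W,\qquad \|X_h^j|_W\|\leq c\quad\text{for } |j|\leq m .
\]
\end{lema}

\begin{proof}
Let $0\leq j\leq m$ and write $h^j=(T,V)$. From $g=h^jh^{m-j}$ we get $0\leq V\leq Y$, which gives the first claim. From $h^jg=gh^j$ we get $TX=XT$ and $V+TYT^T=Y+XVX^T$. Hence $TYT^T\leq Y+XYX^T$. The matrix $\Sigma=\sum_{l=0}^{d-1}X^lY(X^l)^T$ is positive semidefinite with range $W$, and it follows that
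\[
T\Sigma T^T\leq\Sigma+X\Sigma X^T .
\]
The right-hand side has range $W$ and depends only on $g$. Therefore $TW\subset W$, with equality because $T$ is invertible, and $\|T|_W\|$ is bounded in terms of $g$. For negative exponents use $X_h^{-j}=X^{-1}X_h^{m-j}$.
\end{proof}

\subsection{Non-singular channels}

\begin{prop}\label{prop:nonsing}
If $g=(X,Y)$ is infinitely divisible and $\det X\neq0$, then $g$ is embeddable.
\end{prop}

\begin{proof}
Let $W$ be as in Lemma \ref{lem:bounded}, and let $\Herm(W)$ be the real vector space of Hermitian matrices with range in $W+iW$. By \eqref{eq:cocycle},
\[
Z=\{h\in G:\ hg=gh,\ X_hW=W,\ H(h)\in\Herm(W)\}
\]
is an algebraic subgroup of $G$, and
\[
\rho:Z\longrightarrow GL(W)\ltimes\Herm(W),\qquad \rho(h)=(X_h|_W,\,H(h)),
\]
is a homomorphism of real algebraic groups. Its image is closed by Theorem \ref{thm:lie} i). Let $m$ run through the sequence of factorials, and choose $h_m\in\GG$ with $h_m^m=g$. We have $0\leq H(h_m^j)\leq H(g)\leq2Y$ for $0\leq j\leq m$. Together with Lemma \ref{lem:bounded}, this shows that $h_m\in Z$ and that all the elements $\rho(h_m^j)$, $0\leq j\leq m$, lie in one compact subset of $\rho(Z)$.

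\emph{Step 1: we move the roots into a compact set.} By the Jordan decomposition in $Z$, we can write $g=e\exp\xi$, where $e$ is the elliptic component and $\xi$ is the sum of the logarithms of the other two. Since $g$ is central in $Z$ and the decomposition is unique, $e$ and all $\exp t\xi$ are central in $Z$. Again by uniqueness,
\[
h_m=e_m\exp(\xi/m),\qquad e_m\in Z \text{ elliptic},\qquad e_m^m=e .
\]
Let $C_m$ be the closure of the group generated by $\rho(e_m)$. For $0\leq j<m$ and $l\in\ZZ$ we have $e_m^{j+lm}=h_m^j\exp(-j\xi/m)\,e^l$. Hence all the groups $C_m$ lie in one compact subset of $\rho(Z)$. After passing to a subsequence, they converge in the Hausdorff metric to a compact set $C$, which is an abelian subgroup of $\rho(Z)$. By Theorem \ref{thm:lie} iii), there are $u_m\in\rho(Z)$ with $u_m\to1$ and $u_mC_mu_m^{-1}\subset C$ for large $m$.

The closed subgroup $M=\rho^{-1}(C)$ has finitely many components, because $\ker\rho$ is algebraic and $M/\ker\rho\cong C$. Let $\mathcal K\subset M$ be a compact subgroup as in Theorem \ref{thm:lie} ii). Choose $z_m\in Z$ with $\rho(z_m)=u_m$. Then $z_me_mz_m^{-1}$ is an elliptic element of $M$, so it is conjugate in $M$ to some $k_m\in\mathcal K$. As $C$ is abelian, this last conjugation does not change the image under $\rho$. As $e$ is central, we obtain
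\begin{equation}\label{eq:km}
\rho(k_m)=u_m\rho(e_m)u_m^{-1},\qquad k_m^m=e .
\end{equation}

\emph{Step 2: rational times.} For $t\in\QQ$, the number $tm$ is an integer for large $m$. By a diagonal argument we may assume that $k(t)=\lim_m k_m^{tm}$ exists for every $t\in\QQ$. Then $k:\QQ\to\mathcal K$ is a homomorphism with $k(1)=e$. By \eqref{eq:km},
\[
\rho(h_m^{tm})=u_m^{-1}\rho\big(k_m^{tm}\exp t\xi\big)u_m\longrightarrow\rho\big(k(t)\exp t\xi\big).
\]
The second component of $\rho$ is the noise matrix. Therefore $k(t)\exp t\xi\in\GG$ for all rational $t\geq0$.

\emph{Step 3: real times.} Let $\Lambda$ be the closure of $\{(t,k(t)):t\in\QQ\}$ in $\RR\times\mathcal K$. It is an abelian Lie group, and $k\exp t\xi\in\GG$ for all $(t,k)\in\Lambda$ with $t>0$, since $\GG$ is closed. The projection $\Lambda\to\RR$ is proper and has dense image, so it is surjective, and hence open. Thus the identity component $\Lambda^0$ maps onto $\RR$, and every component of $\Lambda$ meets the kernel of the projection. This kernel is compact, so $\Lambda^0$ has finite index $d$ in $\Lambda$. It follows that
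\[
(1,e)=(1/d,\,k(1/d))^d\in\Lambda^0 .
\]
Since $\Lambda^0$ is connected and abelian, it contains a one-parameter subgroup $t\mapsto(t,\gamma(t))$ with $\gamma(1)=e$. Then $t\mapsto\gamma(t)\exp t\xi$ is a one-parameter subgroup of $G$ which lies in $\GG$ for $t\geq0$ and passes through $g$ at $t=1$.
\end{proof}

\subsection{Singular channels}

It remains to show that the part of phase space which is erased by an infinitely divisible channel splits off as a set of modes.

\begin{proof}[Proof of Theorem \ref{thm:roots}]
The condition is sufficient because $(0,Y_0)$ is idempotent. Conversely, let $g=(X,Y)$ be infinitely divisible. Write $\RR^{2n}=E_1\oplus E_0$, where $X$ is invertible on $E_1$ and nilpotent on $E_0$, and let $P_1$ and $P_0$ be the corresponding projections. The first component of any root of $g$ commutes with $X$, so it preserves this decomposition and is nilpotent on $E_0$. Let $h_m$ be the $2n$-th power of a root of order $2nm$. Then $h_m^m=g$ and $X_{h_m}$ vanishes on $E_0$; in particular, so does $X$. By \eqref{eq:cocycle}, $H(g)=H(h_m)+X_{h_m}H(h_m^{m-1})X_{h_m}^T$, and hence
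\begin{equation}\label{eq:cross}
H(h_m)P_0^T=H(g)P_0^T\qquad\text{for all }m .
\end{equation}

The pair $(X_{h_m}|_{E_1},P_1Y_{h_m}P_1^T)$ is an $m$-th root of $(X|_{E_1},P_1YP_1^T)$, so that
\[
P_1YP_1^T=\sum_{j=0}^{m-1}X_{h_m}^j\,P_1Y_{h_m}P_1^T\,(X_{h_m}^j)^T .
\]
By Lemma \ref{lem:bounded} applied on $E_1$, each summand has trace at least $c^{-2}\trace(P_1Y_{h_m}P_1^T)$. Therefore $P_1Y_{h_m}P_1^T\to0$, and since $0\leq H(h_m)\leq2Y_{h_m}$, also $P_1H(h_m)P_1^T\to0$. By \eqref{eq:cross}, the blocks $P_0H(h_m)P_0^T$ and $P_1H(h_m)P_0^T$ do not depend on $m$. The Cauchy--Schwarz inequality for $H(h_m)$ now gives
\[
P_1H(h_m)P_0^T=P_1H(g)P_0^T=0 .
\]
Taking real and imaginary parts, we find that $P_1Y_{h_m}P_0^T$, $P_1YP_0^T$ and $P_1\sigma P_0^T$ all vanish.

Thus $\sigma$ is block diagonal in any basis adapted to $E_1\oplus E_0$. Its two blocks are non-singular, so the basis can be chosen to put both in standard form, and then the change of basis is symplectic. In the new coordinates, $g=g_1\oplus(0,Y_0)$ and each $h_m$ is a direct sum of two channels. Hence $g_1$ is infinitely divisible and non-singular, and Proposition \ref{prop:nonsing} applies.
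\end{proof}

\subsection{Listing the generators of a generic channel}

By Proposition \ref{prop:nonsing}, infinite divisibility of a non-singular channel is a question about the real logarithms of $X$. For channels in finite dimension, the choice of a logarithm leads to an integer semidefinite program \cite{WECC}. For Markov matrices with distinct eigenvalues, all generators can be listed by confining the logarithms of the eigenvalues to a sector \cite{CFR}. To close this section we combine these two techniques in the Gaussian setting.

Let $g=(X,Y)$ be a channel with $X=P\dd(\lambda_1,\dots,\lambda_{2n})P^{-1}$, where the $\lambda_j$ are distinct and non-zero and $\lambda_j\overline{\lambda_l}\neq1$ for all $j,l$. Define $j'$ by $\lambda_{j'}=\overline{\lambda_j}$. The real logarithms of $X$ are the matrices $A_\alpha=P\dd(\alpha_1,\dots,\alpha_{2n})P^{-1}$ with $e^{\alpha_j}=\lambda_j$ and $\alpha_{j'}=\overline{\alpha_j}$; there is none if some $\lambda_j$ is negative \cite{Culver}. Put
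\[
\Theta_{jl}=\frac{\big(P^{-1}H(g)(P^{-1})^*\big)_{jl}}{\lambda_j\overline{\lambda_l}-1},\qquad
D_\alpha=\big((\alpha_j+\overline{\alpha_l})\,\Theta_{jl}\big)_{j,l}.
\]

\begin{prop}\label{prop:list}
The generators $(A,B)$ with $\exp(A,B)=g$ are the pairs $(A_\alpha,\Real(PD_\alpha P^*))$ for which $D_\alpha\geq0$. Each of them satisfies
\[
|\alpha_j|\,|\Theta_{jj'}|\leq\big|\log|\lambda_j|\big|\,\sqrt{\Theta_{jj}\Theta_{j'j'}}\qquad\text{for all }j .
\]
In particular, if $\Theta_{jj'}\neq0$ for every non-real $\lambda_j$, then infinite divisibility of $g$ is decided by testing finitely many matrices $D_\alpha$.
\end{prop}

\begin{proof}
Let $A=A_\alpha$ and $\mathcal T(K)=\int_0^1e^{sA}Ke^{sA^T}ds$. In the coordinates $P^{-1}K(P^{-1})^*$, the map $\mathcal T$ multiplies the entry $(j,l)$ by $(\lambda_j\overline{\lambda_l}-1)/(\alpha_j+\overline{\alpha_l})\neq0$. Hence it is invertible, and $\exp(A,B)=g$ if and only if $B=\mathcal T^{-1}(Y)$, which is real and symmetric. By \eqref{eq:Hexp}, we then have $D(A,B)=\mathcal T^{-1}(H(g))=PD_\alpha P^*$. This proves the first claim. The inequality is $|(D_\alpha)_{jj'}|^2\leq(D_\alpha)_{jj}(D_\alpha)_{j'j'}$, and the last claim follows from Proposition \ref{prop:nonsing}.
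\end{proof}

\section{Discussion}\label{sec:disc}

We have characterized the Gaussian channels that can be divided into small factors and those that can be divided into equal factors. Table \ref{tab} collects the criteria for the first problem. They involve only a determinant, a matrix product and the location of the real roots of a characteristic polynomial. In particular, they can be checked in polynomial time for channels with rational entries.

\begin{table}[h]
\centering
\small
\begin{tabular}{lcc}
\textbf{Channel} & \textbf{Infinitesimal divisible} & \textbf{Reachable}\\
\hline
$\det X<0$ & no & no\\
$\det X=0$ & yes & no\\
$\det X>0$, isotropic, $\Delta$ has a negative eigenvalue & yes & no\\
$\det X>0$, all other cases & yes & yes\\
\hline
\end{tabular}
\caption{\label{tab}Divisibility of a Gaussian channel $(X,Y)$ according to Theorem \ref{thm:main}. The third row occurs only for $n\geq2$.}
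\end{table}

For Markov matrices, a non-singular limit of reachable matrices is again reachable \cite{Johansen}. The third row of the table shows that the analogous statement fails for Gaussian channels. On the other hand, Kingman's theorem does carry over (Proposition \ref{prop:nonsing}), and Johansen's factorization problem has a positive answer here, with the sharp bound of $2n$ factors.

Two questions lie outside the scope of this paper. We have not considered factors or roots that are not Gaussian, a possibility also raised in \cite[\S10]{HHW}. Moreover, while Theorem \ref{thm:roots} holds for every channel, the finite test of Proposition \ref{prop:list} requires a generic one. When $X$ has repeated eigenvalues its logarithms come in continuous families, and it would be interesting to have an explicit test in that case too.

\end{document}
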